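\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ad}{ad}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\ow}{\mathrm{Op}^w}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
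\newcommand{\cU}{\mathcal U_\delta}
\newcommand{\bH}{\mathbf H}
\newcommand{\rH}{\mathbb H}
\newcommand{\tH}{\tilde H}
\newcommand{\He}{H^{\rm eff}}
\newcommand{\eps}{\varepsilon}

\title{Optimal error bounds and time scales\\ for effective Hamiltonians of slowly modulated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately, and for how long, a tight-binding evolution with coefficients varying on the scale $\delta^{-1}$ can be recovered from the expansion of its symbol about a quasi-momentum $K$, known up to a remainder of order $\delta^{p+\mu}$. In the setting of Bal, Cazeaux, Massatt and Quinn, we construct a unitary approximation whose error in every Sobolev norm is $O(\delta^{p+\mu}t(1+\delta t)^{p+1})$. For $p\ge3$ it converges up to $t=c\delta^{-3/2}$. In general, no approximation based on the symbol near $K$ reaches $t=12\delta^{-3/2}$, and the multiple-scale expansion fails at $t\sim\delta^{-4/3}$, earlier than had been stated. We also remove the hypothesis that each limiting symbol be bounded or elliptic, and prove matching lower bounds at every order $p$. For analytic symbols we obtain exponential accuracy, which on elliptic sectors persists for exponentially long times.
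\end{abstract}

\section{Introduction}

A broad wave packet in a slowly modulated crystal occupies, at least initially, a small neighborhood of one quasi-momentum $K$. It is therefore customary to replace the lattice Hamiltonian by an \emph{effective} one, computed from a few terms of the expansion of its symbol about $K$. This paper identifies the smallest error that such a replacement can guarantee, and the time beyond which it can guarantee nothing.

Rigorous effective models include the effective mass theorems of \cite{AP}, the Dirac dynamics of honeycomb structures \cite{FW}, and the higher-order models of twisted bilayer graphene in \cite{QKLW}. Isolated families of bands are decoupled to all orders by the almost invariant subspaces of \cite{Nenciu,NS,PST}. General tight-binding symbols with a fully degenerate, elliptic crossing were treated in \cite{BCMQ0}.

The closest work, and our starting point, is that of Bal, Cazeaux, Massatt and Quinn \cite{BCMQ}. They split $\C^N$ into the eigenspaces of the symbol at $K$, called \emph{sectors}, and require the limiting symbol on each sector to be bounded or elliptic. For a symbol expanded with a remainder of order $\delta^{p+\mu}$, they construct a multiple-scale approximation $\psi^{\rm ms}_\delta$ of the solution $\varphi_\delta$. Their main result \cite[Theorem 2.5]{BCMQ} asserts that
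\begin{equation}\label{eq:old}
\norm{(\psi^{\rm ms}_\delta-\varphi_\delta)(t)}_{H^m}\le C\delta^p(1+\delta^\mu t)\bigl(1+(\delta t)^{2m+2p}\bigr),\qquad t\ge0,
\end{equation}
from which they deduce convergence for $t\le\delta^{-\kappa}$ when $\kappa<3/2$ and $p$ is large. They also construct effective Hamiltonians \cite[Theorem 2.18]{BCMQ}. On elliptic sectors, these have an error $O(\delta^{p+\mu}t(1+(\delta t)^m))$. On a general bounded sector, their estimate for the effective Hamiltonian is no longer small at $t=\delta^{-4/3}$.

Our main result, Theorem \ref{thm:main}, concerns a unitary approximation $\psi_\delta$ built from the same coefficients, again with one equation per sector. Under the hypotheses of \cite{BCMQ}, and if $\mu=1$ or $p\ge3$, it gives
\begin{equation}\label{eq:new}
\norm{(\psi_\delta-\varphi_\delta)(t)}_{H^m}\le Ct\,\bigl(\delta^{p+\mu}(1+\delta t)^{p}+\delta^{p+1}(1+\delta t)^{p+1}\bigr),\qquad 0\le t\le c\delta^{-3/2}.
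\end{equation}
The exponents do not depend on $m$, and there is no initial error. The theorem also applies with no hypothesis on the sectors. The time scale is then $\delta^{-1}\log(1/\delta)$ in general, and any $\delta^{-\kappa}$ with $\kappa<2$ if the modulation has amplitude $O(\delta)$. Three further results complete the picture.

\medskip
First, these bounds are optimal. For every $p$ and $\mu$, Theorem \ref{thm:lower} gives pairs of Hamiltonians with the same coefficients whose solutions differ by a fixed multiple of our error bound. Theorem \ref{thm:barrier} gives two symbols that agree near $K$, have a bounded limiting symbol, and generate solutions at distance at least $1/5$ at time $12\delta^{-3/2}$. Optimality is meant in the worst case over each class of symbols, and up to multiplicative constants.

\medskip
Second, a change of approximation is unavoidable, because \eqref{eq:old} is incorrect as stated. Proposition \ref{prop:ms} shows that on a bounded sector the multiple-scale expansion can be a series in $\delta^4t^3$. It then fails at $t\sim\delta^{-4/3}$, and \eqref{eq:old} is violated for $p\ge2m+2$. The inequality becomes true for all $t$ once $\psi^{\rm ms}_\delta$ is replaced by $\psi_\delta$ (Corollary \ref{cor:time}).

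\medskip
Third, we obtain exponential accuracy, which was left aside in \cite{BCMQ}. For analytic symbols and data adapted to the elliptic sectors, Theorem \ref{thm:exp} bounds the error by $Ce^{-c/\delta}$ up to time $e^{c/\delta}$. No gap is assumed away from $K$, so other valleys at the same energy are allowed.

\medskip
Several of our tools are classical. The sectors are decoupled by a Schrieffer--Wolff transformation, whose convergence for small bounded perturbations is discussed in \cite{BDL}. Lemma \ref{lem:speed} is a momentum-space version of the maximal velocity bounds of Sigal and Soffer; see \cite{APSS}. The exponential weights go back to Agmon and to Combes and Thomas \cite{CT}, and truncation at a parameter-dependent order is used as in \cite{HJ}. The contrast between a secular expansion and a resummed equation was analyzed for periodic wave equations in \cite{ALR}, and the sharpness in time of Schr\"odinger homogenization estimates in \cite{Dor}. What drives the present results is that the error is governed by the momentum of the \emph{exact} solution, which we estimate sharply.

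\paragraph{Notation.} We follow \cite{BCMQ} where possible. The slow variables are $T=\delta t$ and $X=\delta x$, the variable dual to $X$ is $\zeta$, and $D=-i\nabla_X$, $D_t=-i\partial_t$, $\aver\zeta=(1+|\zeta|^2)^{1/2}$. A norm without subscript is the $L^2$ norm or the corresponding operator norm. We write $\Pi_\rho$ for the Fourier projection onto $\{|\zeta|\le\rho\}$ and $\ow$ for the Weyl quantization. A symbol is in $S(\aver\zeta^r)$ if it and all its derivatives are $O(\aver\zeta^r)$, and in $S^1$ if $\partial_X^\beta\partial_\zeta^\alpha b=O(\aver\zeta^{1-|\alpha|})$. All such bounds are uniform in $\delta$, which is always taken sufficiently small. Constants $c,C>0$ never depend on $\delta$ or $t$.

\section{Band reduction over long times}

Throughout, $K\in\R^d$, $p\in\N$ and $0<\mu\le1$. Our standing hypothesis is the following.

\begin{assumption}\label{ass:main}
The $N\times N$ Hermitian symbol $a(X,\xi;\delta)$ belongs to $S(1)$, and
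\begin{equation}\label{eq:exp}
a(X,K+\delta\zeta;\delta)=a^0+\sum_{j=0}^{p-1}\delta^{j+1}b_j(X,\zeta;\delta)+\delta^{p+\mu}b_p(X,\zeta;\delta)
\end{equation}
for a constant Hermitian matrix $a^0$ and Hermitian symbols $b_j\in S(\aver\zeta^{j+1})$.
\end{assumption}

Let $a^0=\sum_\ell E_\ell P_\ell$ be the spectral decomposition, with distinct $E_\ell$, and set $b_{0\ell}=P_\ell b_0P_\ell$. We call the sector $\Ran P_\ell$
\begin{itemize}
\item \emph{elliptic} if $b_{0\ell}\in S^1$ and $|b_{0\ell}v|\ge(c|\zeta|-c^{-1})|v|$ for all $v\in\Ran P_\ell$;
\item \emph{tame} if $b_{0\ell}(X,\zeta;\delta)-b_{0\ell}(0,\zeta;\delta)\in S(1)$.
\end{itemize}
Assumption 2.1 of \cite{BCMQ} amounts to Assumption \ref{ass:main} together with the requirement that each sector be elliptic or \emph{bounded}, meaning $b_{0\ell}\in S(1)$. Bounded sectors are tame.

Set $H_\delta=\ow a(\delta x,\xi;\delta)$ and $\cU f(x)=e^{iK\cdot x}\delta^{d/2}f(\delta x)$. Given $\phi_0\in H^\infty(\R^d;\C^N)$, we consider
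\[
(D_t+H_\delta)\varphi_\delta=0,\qquad\varphi_\delta(0)=\cU\phi_0 .
\]
A change of variables gives
\[
\varphi_\delta(t)=\cU u(t),\qquad u(t):=e^{-it\tH}\phi_0,\qquad\tH:=\ow a(X,K+\delta\zeta;\delta).
\]
The map $\cU$ is unitary on $L^2$, and $\norm{\cU f}_{H^m}$ is uniformly equivalent to $\norm f_{m,\delta}:=\norm{\aver{\delta D}^mf}$.

\subsection{Effective Hamiltonian and approximation error}

We first reduce to differential operators. Let $\sum_{|\alpha|\le p}c_\alpha(X;\delta)\zeta^\alpha$ be the Taylor polynomial of $\sum_{j<p}\delta^{j+1}b_j$ at $\zeta=0$. Differentiating \eqref{eq:exp} at $\zeta=0$ shows that $c_\alpha$ and its derivatives are $O(\delta^{\max(1,|\alpha|)})$. Grouping terms by degree, we can thus write this polynomial as $\sum_{j<p}\delta^{j+1}\beta_j$ with Hermitian polynomials $\beta_j\in S(\aver\zeta^{j+1})$. If $b_0,\dots,b_{p-1}$ are already polynomials in $\zeta$, we simply take $\beta_j=b_j$. Set $\bH_j=\ow\beta_j$. Taylor's formula for $a$ in $\xi$ gives
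\begin{equation}\label{eq:rem}
a(X,K+\delta\zeta;\delta)-a^0-\sum_{j<p}\delta^{j+1}\beta_j\in\delta^{p+\mu}S(\aver\zeta^p)+\delta^{p+1}S(\aver\zeta^{p+1}),
\end{equation}
the first contribution being the Taylor polynomial of $\delta^{p+\mu}b_p$. For an operator $A$, define
\[
\cD A=\sum_\ell P_\ell AP_\ell,\qquad\cI A=\sum_{\ell\ne\ell'}\frac{P_\ell AP_{\ell'}}{E_\ell-E_{\ell'}},\qquad\text{so that}\quad[a^0,\cI A]=A-\cD A .
\]

\begin{definition}\label{def:SW}
Fix $\sigma>0$ and set $\Pi=\Pi_{\sigma/\delta}$ and $V_j=\Pi\bH_{j-1}\Pi$ for $1\le j\le p$. With $V(z)=\sum_{j=1}^pz^jV_j$ and $G(z)=\sum_{j=1}^pz^jG_j$, the coefficient of $z^j$ in
\begin{equation}\label{eq:conj}
e^{-G(z)}\bigl(a^0+V(z)\bigr)e^{G(z)}
\end{equation}
has the form $[a^0,G_j]+F_j$, where $F_j$ involves only $V_1,\dots,V_j$ and $G_1,\dots,G_{j-1}$. Define recursively $G_j=-\cI F_j$, so that this coefficient equals $Z_j:=\cD F_j$. Finally, set
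\[
W=e^{G(\delta)},\qquad\rH=\sum_{j=1}^p\delta^{j-1}Z_j,\qquad\He=W(a^0+\delta\rH)W^*.
\]
\end{definition}

By induction, the $F_j$ are self-adjoint and the $G_j$ skew-adjoint. Hence $W$ is unitary, and $\rH$ is a bounded self-adjoint operator commuting with each $P_\ell$. Its first terms are the familiar ones:
\[
Z_1P_\ell=P_\ell V_1P_\ell,\qquad Z_2P_\ell=P_\ell V_2P_\ell+\sum_{\ell'\ne\ell}\frac{P_\ell V_1P_{\ell'}V_1P_\ell}{E_\ell-E_{\ell'}}.
\]
The cutoff $\Pi$ retains the fixed neighborhood $|\xi-K|\le\sigma$, whereas that of \cite{BCMQ} has radius $O(\delta^{1/2})$ in $\xi$. Our approximation is
\begin{equation}\label{eq:psi}
\psi_\delta(t):=\cU e^{-it\He}\phi_0=\cU W\sum_\ell e^{-iE_\ell t}e^{-i\delta t\rH}P_\ell W^*\phi_0 .
\end{equation}
To state the error bound, let $\lambda=\lambda(\delta)$ be the supremum over $(X,\xi)$ of the operator norm of the block matrix $(\partial_{X_i}\partial_{\xi_j}a)_{1\le i,j\le d}$. For a function $w=w(T)\ge1$, which measures the rescaled momentum of the solution, set
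\[
\cE_w(t):=\int_0^t\bigl(\delta^{p+\mu}w(\delta s)^p+\delta^{p+1}w(\delta s)^{p+1}\bigr)\,ds .
\]
Let also $\gamma:=\min\{\frac12,\frac{p+\mu-1}{p+1}\}$. Note that $\gamma=\frac12$ if $\mu=1$ or $p\ge3$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold, and let $m\in\N_0$ and $\phi_0\in H^\infty$. Then
\begin{equation}\label{eq:main}
\norm{(\psi_\delta-\varphi_\delta)(t)}_{H^m}\le C\,\cE_w(t)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] No further hypothesis is made, $w$ solves $w'=\lambda w+1$ with $w(0)=1$, and $t\ge0$ satisfies $w(\delta t)\le1/\delta$.
\item[(ii)] Each sector is elliptic or tame, $w(T)=1+T$, and $0\le t\le c\delta^{-1-\gamma}$.
\item[(iii)] Each sector is elliptic or has $b_{0\ell}$ independent of $X$, $w=1$, and $0\le t\le\delta^{-\kappa}$. Here $\kappa$ is any fixed number if all sectors are elliptic, and any fixed number less than $\min\{2,p+\mu\}$ otherwise.
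\end{enumerate}
\end{theorem}

\begin{proof}
Set $R=\tH-\He$. By \eqref{eq:rem} and Proposition \ref{prop:nf}, for every $s\ge0$,
\[
\norm{Rf}_{H^s}\le C\bigl(\delta^{p+\mu}\norm f_{H^{s+p}}+\delta^{p+1}\norm f_{H^{s+p+1}}\bigr).
\]
The operator $\He$ commutes with $\Pi$ and equals $a^0$ on $\Ran(1-\Pi)$. On $\Ran\Pi$, the norm $\norm\cdot_{m,\delta}$ is equivalent to the $L^2$ norm. Hence $e^{-it\He}$ is bounded for $\norm\cdot_{m,\delta}$, uniformly in $t$ and $\delta$. We now write Duhamel's formula with the effective propagator on the outside:
\[
u(t)-e^{-it\He}\phi_0=-i\int_0^te^{-i(t-s)\He}Ru(s)\,ds .
\]
The left-hand side of \eqref{eq:main} is therefore at most $C\int_0^t(\norm{Ru(s)}+\delta^m\norm{Ru(s)}_{H^m})\,ds$. Proposition \ref{prop:growth} gives $\norm{u(s)}_{H^k}\le Cw(\delta s)^k$ for $k\le m+p+1$. Since $\delta w(\delta s)\le1$ in all three cases, \eqref{eq:main} follows.
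\end{proof}

If $\gamma<\frac12$, then $\cE_w$ is already bounded below at the end of the interval in (ii). Thus for $m=0$, case (ii) holds up to $c\delta^{-3/2}$ for all $p$ and $\mu$.

\begin{corollary}\label{cor:time}
Let Assumption \ref{ass:main} hold and fix $m\in\N_0$.
\begin{enumerate}
\item Suppose each sector is elliptic or tame. Then \eqref{eq:old} holds for all $t\ge0$ with $\psi_\delta$ in place of $\psi_\delta^{\rm ms}$. If $p\ge3$, the $H^m$ error tends to zero uniformly on $[0,c\delta^{-3/2}]$.
\item Suppose $\lambda=O(\delta)$, with no hypothesis on the sectors. Then the inequality in \eqref{eq:new} holds for $0\le t\le c\delta^{-2}$. For $\kappa<2$ and $p$ large, the $H^m$ error tends to zero uniformly on $[0,\delta^{-\kappa}]$.
\end{enumerate}
\end{corollary}

\begin{proof}
On the interval of (ii), $\cE_w$ is at most a multiple of the right-hand side of \eqref{eq:old}, since $p+1\le2p$. For $p\ge3$ it is $O(\delta^{(p-3)/2+\mu}+\delta^{(p-2)/2})$ there. For $T=\delta t\ge c\delta^{-\gamma}$, the error is $O(T^m)$ by \eqref{eq:crude}. The right-hand side of \eqref{eq:old} is then at least $cT^{2m}$, because $\gamma(2p+1)\ge p+\mu-1$. This proves the first statement. The second is case (i), in which $w(T)\le C(1+T)$ for $T\le1/\delta$.
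\end{proof}

\begin{remark}[Lattices and continuous models]\label{rem:pde}
For $m>d/2$, the $H^m$ norm controls the $\ell^2$ norm on any uniformly discrete set, so \eqref{eq:main} also holds on the lattice. The proof of Theorem \ref{thm:main} uses $a\in S(1)$ only through $\nabla_{X,\xi}a\in S(1)$ and the invariance of the Sobolev spaces under the unitary group $e^{-it\tH}$. Both persist if we add to $a$ a Hermitian linear function of $\xi$ with constant coefficients, so the theorem covers such first-order systems too.
\end{remark}

\subsection{Lower bounds}

Here $d=N=1$ and $K=0$. All symbols are $2\pi$-periodic in $\xi$, and so define Hamiltonians on $\ell^2(\Z)$ as well. The two theorems below are proved in Appendix \ref{app:lower}.

\begin{theorem}\label{thm:lower}
Fix $p$, $\mu$ and a nonzero $\phi_0\in C_c^\infty(-1,1)$. For each case of Theorem \ref{thm:main}, there are two symbols satisfying the hypotheses of that case, with the same $a^0,b_0,\dots,b_{p-1}$, whose solutions obey
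\[
\norm{\varphi^{(1)}_\delta(t)-\varphi_\delta^{(0)}(t)}\ge c\,\cE_w(t)\qquad\text{whenever }\cE_w(t)\le c .
\]
In case (i), both symbols have $\lambda=1$. In case (ii), the sector is bounded and $\lambda=0$. In case (iii), it is elliptic.
\end{theorem}

Any approximation computed from $a^0,b_0,\dots,b_{p-1}$ and $\phi_0$ is the same for both symbols, and so has an error at least $\frac c2\cE_w(t)$ for one of them. In case (i) we have $w=2e^T-1$, so that this error is of order one before $t=\delta^{-1}\log(1/\delta)$, however large $p$ is. The next result shows that the time restriction in (ii) is also necessary, even with complete knowledge of the symbol near $K$.

\begin{theorem}\label{thm:barrier}
Let $\chi$ be a smooth, real, $2\pi$-periodic function, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ on $[\frac12,2\pi-\frac12]$. The symbols
\[
a^{(0)}=-(\delta+\sin^2\xi)\sin X,\qquad a^{(1)}=\chi(\xi)\,a^{(0)}
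\]
satisfy Assumption \ref{ass:main} for every $p$, with $\mu=1$ and $b_0=-\sin X\in S(1)$. There is a Schwartz function $\phi_0$ of norm one such that, for all small $\delta$,
\[
\norm{\varphi^{(1)}_\delta(t)-\varphi_\delta^{(0)}(t)}\ge\tfrac15\qquad\text{at }t=12\,\delta^{-3/2}.
\]
\end{theorem}

The reason is that at $X=0$ the classical momentum obeys $d\zeta/dT\approx1+\delta\zeta^2$. This Riccati equation blows up at $T\sim\delta^{-1/2}$, at which time the packet leaves the neighborhood of $K$.

We turn to the expansion of \cite[Section 2.1]{BCMQ}. For $N=1$ and $a^0=0$, it reads $\psi^{\rm ms}_\delta(t)=\cU\sum_{j<p}\delta^j\phi^j(\delta t)$, where
\[
(D_T+\ow b_0)\phi^j=-\sum_{k=1}^j\ow(b_k)\phi^{j-k},\qquad\phi^0(0)=\phi_0,\qquad\phi^j(0)=0\quad(j\ge1).
\]

\begin{proposition}\label{prop:ms}
Let $a=2-2\cos\xi+\delta\cos X$, with \eqref{eq:exp} its Taylor expansion, so that $\mu=1$ and the sector is bounded. Let $p\ge2$ and $0\ne\phi_0\in H^\infty$. Then for all sufficiently large $\tau$,
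\[
\liminf_{\delta\to0}\ \norm{(\psi_\delta^{\rm ms}-\varphi_\delta)(\tau\delta^{-4/3})}\ge1 .
\]
In particular, \eqref{eq:old} is false for $p\ge2m+2$.
\end{proposition}

\begin{proof}
We have $b_0=\cos X$ and $b_k=c_k\zeta^{k+1}$ for $1\le k<p$, with $c_1=1$. The functions $f_j=e^{iT\cos X}\phi^j$ satisfy $f_0=\phi_0$ and
\[
\partial_Tf_j=-i\sum_{k=1}^jc_k(D+T\sin X)^{k+1}f_{j-k},\qquad f_j(0)=0 .
\]
By induction, $f_j$ is a polynomial in $T$ of degree $3j$ with coefficients in $H^\infty$. Indeed, the term of index $k$ contributes a degree at most $3j-2k+2$. Only $k=1$ enters the leading term, which equals $\frac1{j!}(-\frac i3T^3\sin^2X)^j\phi_0$. At $T=\tau\delta^{-1/3}$ we obtain
\[
\lim_{\delta\to0}\norm{\psi^{\rm ms}_\delta}=\Bigl\lVert\sum_{j<p}\frac1{j!}\Bigl(-\frac i3\tau^3\sin^2X\Bigr)^j\phi_0\Bigr\rVert .
\]
This tends to infinity with $\tau$, while $\norm{\varphi_\delta}=\norm{\phi_0}$. At the same time $t$, the right-hand side of \eqref{eq:old} is $O(\delta^{(p-2m-1)/3})$.
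\end{proof}

The gap in \cite{BCMQ} lies in the inductive step of Lemma C.2 for bounded sectors, where $\ow b_k$ is treated as bounded on a fixed Sobolev space. It loses $k+1$ derivatives, each of which can cost a factor $T$. This issue does not arise on elliptic sectors or when $b_{0\ell}=0$.

\subsection{Exponential accuracy}

\begin{assumption}\label{ass:an}
For some $r>0$, the Hermitian symbol $a$ extends to a bounded holomorphic function of $(X,\xi,\delta)$ on $\{|\Im X|<r,\ |\Im\xi|<r,\ |\delta|<r\}$, and $a^0=a(X,K;0)$ does not depend on $X$.
\end{assumption}

Assumption \ref{ass:main} then holds for every $p$, with $\mu=1$. For $j<p$, we take for $\beta_j=b_j$ the Taylor coefficients of $\delta\mapsto a(X,K+\delta\zeta;\delta)$.

\begin{theorem}\label{thm:exp}
Let Assumption \ref{ass:an} hold, let $\sigma$ be sufficiently small, and fix $m\in\N_0$ and $\theta_1>0$. There exist $c,C>0$ such that, for every $p\ge1/\delta$ and every $\phi_0$ with $\norm{e^{\theta_1|D|}\phi_0}\le1$, the approximation \eqref{eq:psi} satisfies
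\[
\norm{(\psi_\delta-\varphi_\delta)(t)}_{H^m}\le Ce^{-c/\delta}
\]
\begin{enumerate}
\item[(a)] for $0\le t\le c\delta^{-2}$, if $a(X,\xi;0)$ is independent of $X$;
\item[(b)] for $0\le t\le e^{c/\delta}$, if $P_\ell W^*\phi_0=0$ for every sector $\ell$ that is not elliptic.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:exp}. The condition in (b) is void when all sectors are elliptic. In general, it holds for $\phi_0=W\phi$ with $\phi$ taking values in the elliptic sectors. Step 1 of the proof shows that $\norm{e^{\theta_1|D|}W\phi}\le C\norm{e^{\theta_1|D|}\phi}$ for small $\theta_1$, so analytic $\phi$ give admissible data.

\section{Applications}

We first revisit the models of \cite[Section 3]{BCMQ}, all of which have $\mu=1$.

\paragraph{Coupled chains and Kekul\'e graphene.} For two coupled SSH chains, both sectors are elliptic. The error is $O(\delta^{p+1}t)$ in every $H^m$, for arbitrary smooth data and all polynomially long times. For a chain coupled to a flat band, and for Kekul\'e-O graphene, the non-elliptic sectors have $b_{0\ell}=0$, and the same bound holds for $t\le\delta^{-\kappa}$, $\kappa<2$. If the Kekul\'e order parameter is bounded and holomorphic in a strip, both parts of Theorem \ref{thm:exp} apply. The effective dynamics are then exponentially accurate up to $c\delta^{-2}$ for all analytic data, and up to $e^{c/\delta}$ for those adapted to the Dirac sector.

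\paragraph{Cold plasma.} This model has bounded sectors with nonconstant $b_{0\ell}$. It is covered by Remark \ref{rem:pde} and has $\lambda=0$. The error is $O(\delta^{p+1}t(1+\delta t)^{p+1})$ for $t\le c\delta^{-2}$. Every time scale $\delta^{-\kappa}$ with $\kappa<2$ is thus reached, compared with $\kappa<3/2$ stated in \cite{BCMQ}.

\paragraph{Threefold crossings.} The Lieb lattice with a Hermitian on-site modulation $U\in C_b^\infty$ has the symbol
\[
a=2\begin{pmatrix}0&\cos\frac{\xi_1}2&\cos\frac{\xi_2}2\\ \cos\frac{\xi_1}2&0&0\\ \cos\frac{\xi_2}2&0&0\end{pmatrix}+\delta U(X).
\]
At $K=(\pi,\pi)$ we have $a^0=0$, and the principal part of $b_0$ has eigenvalues $0$ and $\pm|\zeta|$; see \cite{AFL} for crossings of this type in continuous media. The sector is neither bounded nor elliptic, so it lies outside the framework of \cite{BCMQ}. Since $\lambda=0$, the second part of Corollary \ref{cor:time} applies.

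\appendix

\section{Pseudodifferential operators and frequency cutoffs}

For $k\in\Z^d$, let $J_k$ be the Fourier projection onto the cube $k+[-\frac12,\frac12)^d$. Set $\nu_j(A)=\sup_{k-l=j}\norm{J_kAJ_l}$. We write $A\in\cO^0$ if
\begin{equation}\label{eq:O}
\sum_{j\in\Z^d}(1+|j|)^n\nu_j(A)\le C_n\qquad\text{for every }n\ge0,
\end{equation}
uniformly in all parameters, and we set $\cO^r=\cO^0\aver D^r$.

\begin{lemma}\label{lem:O}
The following hold.
\begin{enumerate}
\item We have $\cO^r\cO^s\subset\cO^{r+s}$, and elements of $\cO^r$ are uniformly bounded from $H^{s+r}$ to $H^s$. If $A\in\cO^0$, then $e^A\in\cO^0$.
\item If $b\in S(\aver\zeta^r)$ with $r\ge0$, then $\ow b\in\cO^r$.
\item For $\rho\ge1$ and $n\ge0$, we have $\Pi_\rho\in\rho^n\cO^{-n}$ and $1-\Pi_\rho\in\rho^{-n}\cO^n$. If $A\in\cO^r$, then $\norm{(1-\Pi_\rho)A\Pi_{3\rho/4}}_{L^2\to H^n}\le C_n\rho^{-n}$.
\item If $b\in S(1)$ is matrix-valued, then $\norm{\ow b(X,\delta\zeta)}\le\sup|b|+C\delta$.
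\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\norm A\le\sum_j\nu_j(A)$ and $\nu(AB)\le\nu(A)*\nu(B)$, each sum in \eqref{eq:O} is a Banach algebra norm dominating the operator norm. Moreover, $\aver D^s\cO^0\aver D^{-s}\subset\cO^0$ by Peetre's inequality.

(2) Let $A=\ow b$. By the Calder\'on--Vaillancourt theorem \cite[Chapter 4]{Zw}, each iterated commutator $\ad_{D_i}^nA=\ow(D_{X_i}^nb)$ is bounded from $H^r$ to $L^2$. On operators $Y=J_kYJ_l$, the map $\ad_{D_i}$ differs from multiplication by $k_i-l_i$ by a map of norm at most one. Thus, for $|k_i-l_i|\ge2$,
\begin{equation}\label{eq:ad}
\norm{J_kAJ_l}\le(|k_i-l_i|-1)^{-n}\norm{J_k(\ad_{D_i}^nA)J_l}.
\end{equation}
It follows that $\norm{J_kAJ_l}\le C_n\aver l^r\aver{k-l}^{-n}$ for all $k,l$ and $n$.

(3) Fourier multipliers have $\nu_j=0$ for $j\ne0$, which gives the first two claims. For large $\rho$, the last operator contains only blocks $J_kAJ_l$ with $|k|\ge\rho/2$ and $|k-l|\ge|k|/8$.

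(4) The convolution of $b$ with a normalized Gaussian of variance $\delta/2$ differs from $b$ by an element of $\delta S(1)$. Its semiclassical Weyl quantization is the integral of $b$ against the resolution of the identity by coherent states, and so has norm at most $\sup|b|$.
\end{proof}

\section{Proof of the main result}

We begin with the remainder in the normal form. The order is denoted by $n$, since we use the result at two different orders.

\begin{proposition}\label{prop:nf}
Let $A_j\in\cO^j$, $1\le j\le n$, be symmetric, and carry out Definition \ref{def:SW} at order $n$ with $V_j=\Pi A_j\Pi$. Then $Z_j=\Pi Z_j\Pi\in\cO^j$, $W^{\pm1}\in\cO^0$, and
\[
a^0+\sum_{j=1}^n\delta^jA_j-W(a^0+\delta\rH)W^*\in\delta^{n+1}\cO^{n+1}.
\]
\end{proposition}

\begin{proof}
By induction, $G_j$ and $Z_j$ are finite sums of products of constant matrices and operators $V_i$ whose indices add up to $j$. They therefore lie in $\cO^j$ and are unchanged by multiplication by $\Pi$ on either side. By Lemma \ref{lem:O}(3), $z^{j-k}G_j$ and $z^{j-k}V_j$ lie in $\cO^k$ for $0\le k\le j$, uniformly in $z\in[0,\delta]$. Thus $\partial_z^kG(z)$ and $\partial_z^kV(z)$ lie in $\cO^k$ for all $k\ge0$. Repeated use of
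\[
\partial_ze^{G}=\int_0^1e^{sG}(\partial_zG)e^{(1-s)G}\,ds
\]
gives $\partial_z^ke^{\pm G(z)}\in\cO^k$. The derivative of order $n+1$ of \eqref{eq:conj} is then in $\cO^{n+1}$, and Taylor's formula on $[0,\delta]$ yields
\[
W^*(a^0+V(\delta))W-a^0-\delta\rH\in\delta^{n+1}\cO^{n+1}.
\]
Finally, $\delta^j(A_j-V_j)\in\delta^{n+1}\cO^{n+1}$, because $1-\Pi\in\delta^{n+1-j}\cO^{n+1-j}$.
\end{proof}

Next we show that momentum spreads at finite speed on tame sectors. It is essential that the speed does not depend on $n$.

\begin{lemma}\label{lem:speed}
Let $M=h(D)+Y$, where $h\in S(\aver\zeta)$ is Hermitian and $Y\in\cO^0$ is self-adjoint. Let $v\ge1+\sum_j|j|\nu_j(Y)$. Then $y(T)=e^{-iTM}y_0$, with $y_0\in H^\infty$, satisfies
\[
\sum_{k\in\Z^d}(|k|-vT)_+^{2n}\norm{J_ky(T)}^2\le C_n(1+T)\norm{y_0}_{H^n}^2,\qquad T\ge0,\quad n\in\N.
\]
\end{lemma}

\begin{proof}
Since $Y$ is bounded on every $H^s$, we have $y(T)\in H^\infty$. Set $y_k=J_ky$, $x_k=(|k|-vT)_+$ and $\Phi_k=x_k^{2n}$. As $h(D)$ commutes with $J_k$, we have $\partial_T\norm{y_k}^2=2\sum_l\Im\langle y_k,Yy_l\rangle$, and the summand is antisymmetric in $(k,l)$. Using $2\norm{y_k}\norm{y_l}\le\norm{y_k}^2+\norm{y_l}^2$ and $\nu_j(Y)=\nu_{-j}(Y)$, we find
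\[
\partial_T\sum_k\Phi_k\norm{y_k}^2\le\sum_k\Bigl(-2nv\,x_k^{2n-1}+\sum_j\nu_j(Y)|\Phi_{k+j}-\Phi_k|\Bigr)\norm{y_k}^2 .
\]
Now $|\Phi_{k+j}-\Phi_k|\le2n\,x_k^{2n-1}|j|+C_n(1+x_k)^{2n-2}|j|^{2n}$. The expression in parentheses is thus at most $-2n\,x_k^{2n-1}+C_n(1+x_k)^{2n-2}$, which is bounded above. We conclude by integrating in $T$.
\end{proof}

We need two standard facts. First, all iterated commutators of $\tH$ with $\nabla_X$ are bounded, so $\partial_t\norm{\nabla^ku}\le C\norm u_{H^{k-1}}$. Induction on $k$ gives
\begin{equation}\label{eq:crude}
\norm{e^{-it\tH}f}_{H^k}\le C(1+t)^k\norm f_{H^k},\qquad\norm{e^{-it\tH}f}_{k,\delta}\le C(1+\delta t)^k\norm f_{k,\delta}.
\end{equation}
Second, on an elliptic sector, the parametrix construction (see \cite[Lemma 2.4]{BCMQ}) shows that $\ow b_{0\ell}$ is self-adjoint with domain $H^1(\R^d;\Ran P_\ell)$, that its propagator preserves each $H^s$, and that
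\begin{equation}\label{eq:ell}
\norm f_{H^{s+1}}\le C\bigl(\norm{\ow(b_{0\ell})f}_{H^s}+\norm f_{H^s}\bigr),\qquad f=P_\ell f,\quad s\in\N_0 .
\end{equation}

\begin{proposition}\label{prop:growth}
Fix $k\in\N$. In each case of Theorem \ref{thm:main}, we have $\norm{u(t)}_{H^k}\le Cw(\delta t)^k$ on the stated time interval. In case (ii), the constant $c$ may depend on $k$.
\end{proposition}

\begin{proof}
Write $\tH=a^0+\delta B$, where $B=\ow b$ and $b=\delta^{-1}(a(X,K+\delta\zeta;\delta)-a^0)$. By \eqref{eq:exp}, $b(X,0)$ is bounded with all its derivatives, while $\nabla_\zeta b=(\nabla_\xi a)(X,K+\delta\zeta;\delta)\in S(1)$. Hence $B\in\cO^1$.

\emph{Case (i).} We have
\[
\partial_{X_i}b=\partial_{X_i}b(X,0)+\sum_jc_{ij}(X,\delta\zeta)\zeta_j,\qquad c_{ij}(X,\xi)=\int_0^1(\partial_{X_i}\partial_{\xi_j}a)(X,K+s\xi;\delta)\,ds .
\]
The operator $\ow(c_{ij}\zeta_j)-\ow(c_{ij})D_j$ is uniformly bounded. Lemma \ref{lem:O}(4), applied to the block matrix $(c_{ij})$, therefore gives
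\[
\norm{[\nabla,B]f}\le(\lambda+C\delta)\norm{\nabla f}+C\norm f .
\]
Let $\nabla^ku$ denote the full tensor of derivatives of order $k$. By the Leibniz rule, $[\nabla^k,B]u$ consists of $k$ terms $[\nabla,B]\nabla^{k-1}u$, up to permutation of indices, and of terms bounded by $C\norm u_{H^{k-1}}$. In the slow time, we obtain
\[
\partial_T\norm{\nabla^ku}\le k(\lambda+C\delta)\norm{\nabla^ku}+C\norm u_{H^{k-1}} .
\]
Here $T\le w(T)\le1/\delta$, so the term $C\delta$ contributes only a bounded factor in Gronwall's inequality. Since $(w^k)'=k\lambda w^k+kw^{k-1}$, the claim follows by induction on $k$.

\emph{Cases (ii) and (iii).} We compare $u$ with an auxiliary evolution. Apply Proposition \ref{prop:nf} with $A_1=B$ and $A_j=0$ for $j\ge2$, at an order $n$ to be chosen. This gives operators $\hat W$ and $\hat\rH$ with
\[
\hat R:=\tH-\hat W(a^0+\delta\hat\rH)\hat W^*\in\delta^{n+1}\cO^{n+1},\qquad\hat\rH=\Pi(\cD B)\Pi+\sum_{j=2}^n\delta^{j-1}\hat Z_j\in\cO^1 .
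\]
Set $M_0=\sum_\ell\ow b_{0\ell}$, $Y=\hat\rH-M_0\in\cO^1$, and $Y_\rho=\Pi_\rho Y\Pi_\rho$ for $1\le\rho\le\delta^{-1/2}$. By \eqref{eq:exp} and Lemma \ref{lem:O}(3),
\[
Y_\rho\in\eta\,\cO^0,\qquad\eta:=\max\{\delta\rho^2,\ \delta^{p+\mu-1}\rho^{p+1}\}.
\]
In case (ii), take $\rho=\delta^{-\gamma}$, so that $\eta\le1$. In case (iii), take $\rho=\delta^{-\eps}$ with $\eps>0$ so small that $\eta\le1$ and, if some sector is not elliptic, $\eta\le\delta^{\kappa-1}$. The operator $M=M_0+Y_\rho$ commutes with each $P_\ell$. We estimate $y(T)=e^{-iTM}\hat W^*\phi_0$ sector by sector.
\begin{itemize}
\item On an elliptic sector, \eqref{eq:ell} also holds for $M$. The conserved quantity $\sum_{j\le s}\norm{M^jP_\ell y}$ is then equivalent to $\norm{P_\ell y}_{H^s}$, which is thus bounded for all $T$.
\item On any other sector in case (iii), $e^{-iTM_0}$ is unitary on $H^s$. Hence $\norm{P_\ell y}_{H^s}\le Ce^{C\eta T}\le C$ for $T\le\delta^{1-\kappa}$.
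\item On a tame sector in case (ii), Lemma \ref{lem:speed} applies with a speed $v$ independent of $\delta$. It gives $\norm{P_\ell y}_{H^s}\le C(1+T)^s$. For $T\le\rho/(4v)$, it also gives $\norm{(1-\Pi_{3\rho/4})P_\ell y}_{H^s}=O(\rho^{-\infty})$.
\end{itemize}
Choose $c=1/(4v)$ in case (ii). In both cases, on the stated interval and for every $s$,
\[
\norm{y(T)}_{H^s}\le Cw(T)^s,\qquad\norm{(1-\Pi_{3\rho/4})y(T)}_{H^s}=O(\delta^\infty).
\]
By Lemma \ref{lem:O}(3), the function
\[
(Y-Y_\rho)y=(Y-Y_\rho)(1-\Pi_{3\rho/4})y+(1-\Pi_\rho)Y\Pi_{3\rho/4}\,y
\]
is $O(\delta^\infty)$ in $H^k$. Now let $\hat u(t)=\hat We^{-ita^0}y(\delta t)$. Then $\hat u(0)=\phi_0$, $\norm{\hat u}_{H^s}\le Cw^s$, and
\[
(D_t+\tH)\hat u=\hat R\hat u+\delta\hat We^{-ita^0}(Y-Y_\rho)y .
\]
Since $w\le C\delta^{-1/2}$, the right-hand side is $O(\delta^{(n+1-k)/2})$ in $H^k$. Duhamel's formula and \eqref{eq:crude} give
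\[
\norm{u(t)-\hat u(t)}_{H^k}\le C(1+t)^{k+1}\delta^{(n+1-k)/2}.
\]
We have $t\le\delta^{-3/2}$ in case (ii) and $t\le\delta^{-\kappa}$ in case (iii). The last expression is therefore bounded if $n$ was chosen large enough in terms of $k$ and $\kappa$.
\end{proof}

\section{Proof of the lower bounds}\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix a smooth, real, $2\pi$-periodic function $g$ with $|g'|\le1$ and $g(s)=s$ for $|s|\le1$. We use the following data, where $f\in C_c^\infty(-1,1)$:
\[
\begin{array}{c|cccc}
\text{case}&a^{(0)}&b_0&U_Tf&\zeta_T\\ \hline
\text{(i)}&-g(X)g(\xi)&-g(X)\zeta&e^{T/2}f(e^TX)&e^T\zeta\\
\text{(ii)}&-\delta g(X)&-g(X)&e^{iTX}f(X)&\zeta+T\\
\text{(iii)}&g(\xi)&\zeta&f(X-T)&\zeta
\end{array}
\]
Set $a^{(1)}=a^{(0)}+\delta^\mu g(\xi)^p+g(\xi)^{p+1}$. Both symbols satisfy Assumption \ref{ass:main} with $a^0=0$, the listed $b_0$, and $b_1=\dots=b_{p-1}=0$. For $j\in\{0,1\}$, the corresponding operators in the slow variable are
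\[
\tH^{(j)}=\delta\,\ow b_0+jA(D)+R_j,\qquad A(\zeta)=\delta^{p+\mu}\zeta^p+\delta^{p+1}\zeta^{p+1}.
\]
The symbol of $R_j$ vanishes for $|\delta\zeta|\le1$ and is $O(|\delta\zeta|^{p+1})$ with all its derivatives. Hence $R_j\in\delta^{2p+2}\cO^{2p+2}$. In each case $U_T$ is an isometry, and
\[
(D_T+\ow b_0)U_Tf=0,\qquad DU_Tf=U_T\zeta_T(D)f,\qquad\norm{U_Tf}_{H^n}\le Cw(T)^n\norm f_{H^n}.
\]

Let $Q_t(\zeta)=\int_0^tA(\zeta_{\delta s})\,ds$. This polynomial has degree $p+1$ and nonnegative coefficients, whose sum $Q_t(1)$ is comparable to $\cE_w(t)$. The map $Q\mapsto\norm{Q(D)\phi_0}_{H^n}$ is a norm on the polynomials of degree at most $p+1$. Therefore
\begin{equation}\label{eq:Q}
c\,\cE_w(t)\le\norm{Q_t(D)\phi_0}_{H^n}\le C_n\cE_w(t),\qquad n\ge0 .
\end{equation}
Define $v_j(t)=U_{\delta t}(\phi_0-ijQ_t(D)\phi_0)$. Then $v_j(0)=\phi_0$ and
\[
(D_t+\tH^{(j)})v_j=jA(D)(v_j-v_0)+R_jv_j .
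\]
Suppose $\cE_w(t)\le1$. Then $(\delta w(\delta t))^{p+1}\le C\delta$. This is clear for $t\le1/\delta$, and follows otherwise by restricting the integral defining $\cE_w$ to $[t-1/\delta,t]$. Consequently,
\[
\norm{R_jv_j}\le C(\delta w)^{2p+2}\le C\delta\,\cE_w',\qquad\norm{A(D)(v_1-v_0)}\le C\cE_w\cE_w' .
\]
By unitarity, $v_j$ differs from the exact solution by at most $C(\delta+\cE_w)\cE_w$ in $L^2$. On the other hand, $\norm{v_1-v_0}\ge c\,\cE_w$ by \eqref{eq:Q}. The result follows when $\delta$ and $\cE_w(t)$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Assumption \ref{ass:main} follows from Taylor's formula. Let $v(t,\zeta)$ be the unitary Fourier transform of $u(t)$ for the symbol $a^{(0)}$. With $\Gamma(\zeta)=\delta+\sin^2(\delta\zeta)$, $\Gamma_\pm=\Gamma(\zeta\pm\frac12)$ and $v_\pm=v(t,\zeta\pm1)$, the equation reads
\begin{equation}\label{eq:jac}
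2\dot v=\Gamma_-v_--\Gamma_+v_+ .
\end{equation}
Take $v(0,\zeta)=L^{-1/2}f(\zeta/L)$, where $f\in C_c^\infty(-1,1)$ is real with $\norm f=1$, and $L$ is a large constant. Then $v$ stays real. Since $\norm{\dot v}$ is conserved and $\Gamma=\delta+O(\delta^2L^2)$ near the initial support, we have $\norm{\dot v(t)}\le C\delta/L$ for $\delta\le L^{-3}$.

\emph{Step 1: the force keeps its sign.} Let $I(t)=\int vv_+\,d\zeta$, which is the expectation of $\cos X$. Initially, $I(0)=1-\frac12\norm{v_+-v}^2\ge1-CL^{-2}$. Set $\Delta=\Gamma_+-\Gamma_-$ and $\bar\Gamma=\frac12(\Gamma_++\Gamma_-)$. From \eqref{eq:jac} and shifts of the integration variable,
\[
\dot I=\frac12\int\Delta\,(v^2-v_+v_-)=\frac14\int\Delta\,(v_+-v_-)^2-\frac14\int\bigl(\Delta(\zeta+1)-2\Delta(\zeta)+\Delta(\zeta-1)\bigr)v^2 .
\]
The last integral is $O(\delta^3)$. To bound the other one, rewrite \eqref{eq:jac} as
\[
\bar\Gamma(v_+-v_-)=-2\dot v-\tfrac12\Delta\,(v_++v_-).
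\]
We have $\bar\Gamma\ge\delta$ and $|\Delta|\le2\delta\,\bar\Gamma^{1/2}$. Hence $|\Delta|\bar\Gamma^{-2}\le C\delta^{-1/2}$ and $|\Delta|^3\bar\Gamma^{-2}\le C\delta^{5/2}$, so that
\[
|\dot I|\le C\delta^{-1/2}\norm{\dot v}^2+C\delta^{5/2}\le C\delta^{3/2}L^{-2}.
\]
Fix $L$ so large that $I(t)\ge\frac12$ for $0\le t\le t_*:=12\delta^{-3/2}$.

\emph{Step 2: escape.} Define $s(\zeta)$ by $s=0$ on $[0,1)$ and $s(\zeta+1)-s(\zeta)=1/\Gamma(\zeta+\frac12)$. This function grows at most linearly, and $\norm{sv(0)}\le C/\delta$. By \eqref{eq:jac},
\[
\frac d{dt}\int sv^2=I(t),\qquad\frac d{dt}\int s^2v^2=\int\bigl(s(\zeta)+s(\zeta+1)\bigr)vv_+\le2\norm{sv}.
\]
At time $t_*$ we therefore have $\int sv^2\ge(6-o(1))\delta^{-3/2}$ and $\norm{sv}\le(12+o(1))\delta^{-3/2}$. For $\zeta<0$ we have $s\le0$. For $0\le\zeta\le1/\delta$, the inequality $\sin^2x\ge x^2/2$ on $[0,1]$ gives
\[
s(\zeta)\le\sum_{n\ge0}\frac1{\delta+\delta^2n^2/2}\le\frac1\delta+\frac\pi{\sqrt2}\,\delta^{-3/2}\le3\delta^{-3/2}.
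\]
Thus $\int_{\zeta>1/\delta}sv^2\ge(3-o(1))\delta^{-3/2}$. By the Cauchy--Schwarz inequality, $\norm{(1-\Pi_{1/\delta})u(t_*)}\ge\frac14-o(1)$.

For the symbol $a^{(1)}$, equation \eqref{eq:jac} holds with $\chi(\delta\zeta)\Gamma(\zeta)$ in place of $\Gamma$. This coefficient vanishes within distance one of $\pm1/\delta$, so $\Ran\Pi_{1/\delta}$ is invariant. The second solution stays in that space, and the theorem follows.
\end{proof}

\section{Proof of exponential accuracy}\label{app:exp}

We prove Theorem \ref{thm:exp}. Set $V=\Pi(\tH-a^0)\Pi$ and $H=a^0+V$. All constants are independent of $p$.

\medskip
\emph{Step 1: the normal form converges.} By Cauchy's estimates, $b_{j-1}=\sum_{|\alpha|\le j}c_{j\alpha}(X)\zeta^\alpha$ with $|c_{j\alpha}|\le C^j$ in a complex strip. The operator $\ow(c_{j\alpha}\zeta^\alpha)$ is a convex combination of the $D^\beta c_{j\alpha}D^{\alpha-\beta}$. Hence $\norm{V_j}\le(C\sigma/\delta)^j$ for $\delta\le\sigma$, with $C$ independent of $\sigma$. For small $\sigma$, the full series $V_\infty(z)=\sum_{j\ge1}z^jV_j$ thus converges for $|z|\le2\delta$ and has norm at most $C\sigma$.

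The operator $\Pi\,\ow(b)\Pi$ depends only on the values of $b$ near the ball $|\zeta|\le\sigma/\delta$, where the Taylor series of the symbol converges with all derivatives. Therefore $V_\infty(\delta)=V$, and
\begin{equation}\label{eq:V}
\norm V\le C\sigma,\qquad\norm{V-\delta\Pi\bH_0\Pi}\le C\sigma^2 .
\end{equation}

Consider the equation $(1-\cD)(e^{-G}(a^0+A)e^G)=0$, for bounded operators $A$ and $G$ with $\cD G=0$. Its derivative in $G$ at $(G,A)=(0,0)$ is $[a^0,\cdot\,]$, with inverse $\cI$. The holomorphic implicit function theorem provides, for small $\norm A$, a solution $G$ and a block-diagonal operator $Z=e^{-G}(a^0+A)e^G-a^0$. Both are holomorphic in $A$ and of size $O(\norm A)$.

Take $A=V_\infty(z)$. The Taylor coefficients of $G$ and $Z$ in $z$ obey the recursion of Definition \ref{def:SW}, so they are the $G_j$ and $Z_j$. Cauchy's estimates give $\delta^j(\norm{G_j}+\norm{Z_j})\le C\sigma2^{-j}$. Summing the series, we obtain a unitary $W_\infty$ and a self-adjoint $Z_\infty=\cD Z_\infty$ such that
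\begin{equation}\label{eq:inf}
H=W_\infty(a^0+Z_\infty)W_\infty^*,\qquad\norm{Z_\infty}\le C\sigma,\qquad\norm{W-W_\infty}+\norm{\He-H}\le C2^{-p}.
\end{equation}
By analyticity of the $c_{j\alpha}$, the bound on $V_j$ also holds after conjugation by $e^{\theta|D|}$, for small $\theta$. So do the bounds on $G_j$, and hence $e^{\theta|D|}We^{-\theta|D|}$ is uniformly bounded.

\medskip
\emph{Step 2: reduction to a tail estimate.} Cauchy's estimates and the Calder\'on--Vaillancourt theorem give $\norm{\ad_{D_i}^n\tH}\le C^{n+1}n!$. Optimizing \eqref{eq:ad} in $n$, we find $\theta_0>0$ such that
\begin{equation}\label{eq:decay}
\nu_j(\tH)+\nu_j(H)\le Ce^{-2\theta_0|j|}.
\end{equation}
Let $\omega=e^{\theta h(D)}$, with $h$ real, bounded and $1$-Lipschitz, and $0<\theta\le\theta_0$. Comparing $h$ on each cube with its value at the center gives $\nu_j(\omega A\omega^{-1}-A)\le(e^{\theta(|j|+\sqrt d)}-1)\nu_j(A)$. Hence
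\begin{equation}\label{eq:CT}
\norm{\omega A\omega^{-1}-A}\le C\theta\qquad\text{whenever }\nu_j(A)\le Ce^{-2\theta_0|j|}.
\end{equation}

Set $v(t)=e^{-itH}\phi_0$ and $\Pi'=\Pi_{\sigma/(2\delta)}$. We will prove that
\begin{equation}\label{eq:tail}
\norm{(1-\Pi')v(t)}\le C(1+t)e^{-c/\delta},
\end{equation}
for $t\le c\delta^{-2}$ in case (a) and for all $t\ge0$ in case (b). This suffices. Indeed, $(\tH-H)\Pi'=(1-\Pi)\tH\Pi'$ is exponentially small by \eqref{eq:decay}, so $\norm{(\tH-H)v(t)}$ obeys the same bound \eqref{eq:tail}. Duhamel's formula, \eqref{eq:inf} and $p\ge1/\delta$ then give
\[
\norm{u(t)-e^{-it\He}\phi_0}\le C(1+t)^2e^{-c/\delta}.
\]
By \eqref{eq:crude}, the same difference is $O((1+t)^{2m})$ in the norm $\norm\cdot_{2m,\delta}$. Interpolating and decreasing $c$ proves the theorem.

\medskip
\emph{Step 3: case (a).} Here $\delta^{-1}(a-a|_{\delta=0})$ is bounded and holomorphic. Thus $H$ is the sum of a Hermitian Fourier multiplier and $\delta A$, with $A$ as in \eqref{eq:CT}. Take $h=\min\{|\zeta|,\sigma/\delta\}$ and $\theta=\min\{\theta_0,\theta_1\}$. Then $\norm{\omega H\omega^{-1}-H}\le C\delta$, so $\norm{\omega v(t)}\le e^{C\delta t}$. It follows that $\norm{(1-\Pi')v(t)}\le e^{C\delta t-\theta\sigma/(2\delta)}$, which gives \eqref{eq:tail}. The remaining steps concern case (b).

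\medskip
\emph{Step 4: a barrier in momentum.} Let $\ell$ be elliptic, and write $P=P_\ell$ and $P^\perp=1-P$. Let $f$ have Fourier support in the annulus $\sigma/4\le\delta|\zeta|\le3\sigma/4$, and set $f_1=(H-E_\ell)f$. Projecting with $P^\perp$ and using \eqref{eq:V}, we get
\[
\norm{P^\perp f}\le C\norm{f_1}+C\sigma\norm f .
\]
By \eqref{eq:V}, \eqref{eq:ell} and Lemma \ref{lem:O}(3), we have $\norm{PVPf}\ge c\sigma\norm{Pf}-C\sigma^2\norm f$ once $\delta$ is small in terms of $\sigma$. Since $Pf_1=PVPf+PVP^\perp f$, these bounds combine to $\sigma\norm f\le C\norm{f_1}+C\sigma^2\norm f$, with $C$ independent of $\sigma$. We now fix $\sigma$ small. Then there is $\eps>0$ such that
\begin{equation}\label{eq:bar}
\norm{(H-E_\ell)f}\ge4\eps\norm f
\end{equation}
for all such $\ell$ and $f$. We may assume that $\eps$ and $\norm{Z_\infty}$ are less than a third of every gap of $a^0$.

For each sector, let $\mathcal P_\ell$ be the spectral projection of $H$ onto $[E_\ell-\eps,E_\ell+\eps]$. Take
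\[
h(\zeta)=\Bigl(\frac\sigma{4\delta}-\Bigl||\zeta|-\frac\sigma{2\delta}\Bigr|\Bigr)_+,
\]
so that $\omega-1$ is supported in the annulus. For elliptic $\ell$, set $x=\norm{(\omega-1)\mathcal P_\ell}$. The identity
\[
(H-E_\ell)(\omega-1)\mathcal P_\ell=(\omega-1)\mathcal P_\ell(H-E_\ell)\mathcal P_\ell+(H-\omega H\omega^{-1})\,\omega\mathcal P_\ell,
\]
together with \eqref{eq:bar} and \eqref{eq:CT}, gives $4\eps x\le\eps x+C\theta(x+1)$. For small fixed $\theta$ we conclude that $x\le1$, and so $\norm{\omega\mathcal P_\ell}\le2$.

A block $J_k[H,\Pi']J_l$ vanishes unless $l$ lies within $|k-l|+\sqrt d$ of the sphere $|\zeta|=\sigma/(2\delta)$. In that case $h\ge\sigma/(4\delta)-|k-l|-C$ on the cube $l$. By \eqref{eq:decay}, it follows that $\norm{[H,\Pi']\omega^{-1}}\le Ce^{-\theta\sigma/(4\delta)}$. With $\mathcal P$ the sum of the $\mathcal P_\ell$ over the elliptic sectors, we have shown that
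\begin{equation}\label{eq:flux}
\norm{[H,\Pi']\mathcal P}\le Ce^{-c/\delta}.
\end{equation}

\medskip
\emph{Step 5: localization of the data in energy.} Let $\mathcal Q=1-\sum_\ell\mathcal P_\ell$, the sum running over all sectors, and let $q(E)=\prod_\ell(E-E_\ell)$. On $\Ran\mathcal Q$, the operator $q(H)$ has a uniformly bounded inverse. Since $q(a^0)=0$, the operator $q(H)$ is a linear combination of terms $H^iV(a^0)^{j}$. As $V=\delta\Pi B\Pi$ with $B\in\cO^1$, we get $\norm{q(H)\Pi_{2\eps'/\delta}}\le C\eps'$ for $\delta\le\eps'$.

This time take $h=(2\eps'/\delta-|\zeta|)_+$ and $x=\norm{(\omega-1)\mathcal Q}$. By \eqref{eq:CT}, $\norm{\omega q(H)\omega^{-1}-q(H)}\le C\theta$. Therefore
\[
x\le C\norm{(\omega-1)q(H)\mathcal Q}\le C\norm{q(H)(\omega-1)\mathcal Q}+C\norm{[\omega,q(H)]\mathcal Q}\le C\eps'x+C\theta(x+1).
\]
For small fixed $\eps'$ and $\theta$ we obtain $x\le1$, whence $\norm{\Pi_{\eps'/\delta}\mathcal Q}\le2e^{-\theta\eps'/\delta}$. Taking adjoints and using $\norm{(1-\Pi_{\eps'/\delta})\phi_0}\le e^{-\theta_1\eps'/\delta}$, we find $\norm{\mathcal Q\phi_0}\le Ce^{-c/\delta}$.

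By \eqref{eq:inf}, $\mathcal P_\ell\le W_\infty P_\ell W_\infty^*$. For non-elliptic $\ell$, the hypothesis in (b) thus gives $\norm{\mathcal P_\ell\phi_0}\le\norm{P_\ell W_\infty^*\phi_0}\le C2^{-p}$. Altogether,
\begin{equation}\label{eq:loc}
\norm{(1-\mathcal P)\phi_0}\le Ce^{-c/\delta}.
\end{equation}

\medskip
\emph{Step 6: conclusion.} Since $\mathcal P$ commutes with $H$, differentiating $e^{itH}(1-\Pi')e^{-itH}\mathcal P\phi_0$ in $t$ gives
\[
\norm{(1-\Pi')e^{-itH}\mathcal P\phi_0}\le\norm{(1-\Pi')\mathcal P\phi_0}+t\,\norm{[H,\Pi']\mathcal P}.
\]
Combining this with \eqref{eq:flux}, \eqref{eq:loc} and $\norm{(1-\Pi')\phi_0}\le e^{-\theta_1\sigma/(2\delta)}$ proves \eqref{eq:tail}.\qed

\end{document}
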